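\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eb}{\overline E}
\newcommand{\vv}{\mathsf v}
\newcommand{\txi}{\widetilde\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\UEG}{\mathrm{UEG}}
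\newcommand{\TF}{\mathrm{TF}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[The magnetic local density approximation]{Local density approximation for the magnetic electron gas and characterization of representable density-current pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Csirik, Laestadius and Tellgren showed that the Vignale--Rasolt functional has a thermodynamic limit at constant density and vorticity. We prove that this limit gives the leading-order energy of every slowly varying density-current pair, which is the local density approximation of current-density-functional theory. The only assumption is that the pair comes from a state of finite kinetic energy, and the ensemble may be canonical or grand-canonical. We also determine exactly which pairs come from such (mixed) states: the missing condition is that the curl of the current lie in the Hardy space. Finally, the magnetic uniform electron gas has the same energy as Jellium in a constant magnetic field.
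\end{abstract}

\maketitle

\section{Introduction}

The uniform electron gas (UEG) of Lewin, Lieb and Seiringer \cite{LLS18,LLS20} is an infinite system of electrons whose density is constrained to be constant. Csirik, Laestadius and Tellgren \cite{CLT} added the constraint of constant vorticity and proved that the thermodynamic limit still exists. This defines the energy $e_\UEG(\rho_0,\nu_0)$ of the magnetic UEG.

Current-density-functional theory uses this gas in the local density approximation (LDA) of Vignale and Rasolt \cite{VR}, which evaluates the energy of the gas at the local density and vorticity. Without currents, the LDA was justified with an error bound in \cite{LLS20}, for the grand-canonical functional and under an extra assumption $\nabla\rho^\theta\in L^p$, $p>3$. Csirik \cite{Cs2} recently extended that result to noncollinear spin densities. We know of no proof with a prescribed current. The canonical version, expected in \cite{LLS23}, appears to have been open even without currents.

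We prove the LDA for all representable density-current pairs and in both ensembles. We also characterize these pairs, for which only sufficient conditions were known \cite{LS,TKH,CLT}; see \cite{CLPT} for the recent status. The method further identifies the magnetic UEG with Jellium in a constant field. At zero field this identity is due to \cite{LLS19,CP} in the classical case and to \cite{Cs1} in the quantum case.

Our LDA is a limit theorem and comes without a rate. We work with mixed states throughout, and do not treat the pure-state functionals.

\section{Setting}

\subsection{States}
We consider spinless electrons in $\R^3$. A \emph{state} is a density matrix $\Gamma$ on the fermionic Fock space over $L^2(\R^3)$ which commutes with the particle number and has finite mean particle number and kinetic energy. Its pair density is $\rho^{(2)}_\Gamma$, and
\[
\cC(\Gamma)=\frac12\iint\frac{\rho^{(2)}_\Gamma(x,y)}{|x-y|}\,dx\,dy,\qquad
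D(f,g)=\frac12\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy .
\]
We write $D(f)=D(f,f)$ and recall that $0\le D(f)\le C\|f\|_{6/5}^2$.

\subsection{One-particle quantities}
For a map $z:\R^3\to\ell^2$ put
\[
\vv[z]:=\Imag\langle z,\nabla z\rangle ,
\]
the inner product being antilinear in its first argument. Let $\sum_m n_m|\varphi_m\rangle\langle\varphi_m|$ be the one-particle density matrix of $\Gamma$, and let $\Phi=(\sqrt{n_m}\varphi_m)_m\in H^1(\R^3;\ell^2)$. The density and the paramagnetic current are $\rho_\Gamma=|\Phi|^2$ and $j_\Gamma=\vv[\Phi]$. For a vector field $A\in L^2(\rho_\Gamma\,dx)$ we set
\[
\cT_A(\Gamma):=\int|(-i\nabla-A)\Phi|^2=\cT_0(\Gamma)-2\int A\cdot j_\Gamma+\int\rho_\Gamma|A|^2 .
\]
Dropping the subscripts, we have $\rot j=\Imag\sum_m\overline{\nabla\Phi_m}\times\nabla\Phi_m\in L^1$. The \emph{velocity} and the \emph{vorticity} are defined on $\{\rho>0\}$ by
\[
v=\frac j\rho,\qquad \nu=\frac{\rot j-\nabla\rho\times v}{\rho},
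\]
and are set to zero elsewhere. For smooth pairs, $\nu=\rot v$.

\subsection{Gauge transformations and Clebsch potentials}
Multiplying each particle by $e^{ig(x)}$ adds $\nabla g$ to $v$. The new state has $\cT_{A+\nabla g}$ equal to the old $\cT_A$, and the same $\rho$ and $\rho^{(2)}$.

Given $\rho$, we call $z:\R^3\to\ell^2$ a \emph{Clebsch potential} of $v$ if
\[
v=\nabla g+\vv[z]\quad\text{a.e. on }\{\rho>0\}
\]
for some real $g$. Here $z$ and $g$ are required to agree with $W^{1,1}_{\rm loc}$ functions on each set $\{\rho>q\}$, $q>0$, which defines their gradients. Two examples will be used.

First, the field $a_\nu(x):=\frac12\nu\times x$ of constant vorticity $\nu$ has a linear Clebsch potential with $|\nabla z|^2=|\nu|$. For $\nu=|\nu|e_3$ it is $z=\sqrt{|\nu|/2}\,(x_1+ix_2)$.

Second, the velocity of any state is $\vv[z]$ with $z=\Phi/|\Phi|$. Direct computation gives, on $\{\rho>0\}$,
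\begin{equation}\label{zPhi}
\rho|\nabla z|^2=|\nabla\Phi|^2-|\nabla\sqrt\rho|^2,\qquad \nu_3=2\Imag\langle\partial_1z,\partial_2z\rangle\ \text{ (and cyclically)}.
\end{equation}
In particular $\rho|\nu|\le\rho|\nabla z|^2\in L^1$.

\subsection{Representability}\label{repsec}
A pair $(\rho,j)$ is \emph{representable} if it equals $(\rho_\Gamma,j_\Gamma)$ for some state. This is a one-particle question, because of the following fact. Every operator $0\le\gamma\le1$ with finite trace and kinetic energy is the one-particle density matrix of a state with $\cC(\Gamma)\le D(\rho_\Gamma)$. One may take the quasi-free state \cite{BLS}. If the trace is $N\in\N$, there is also an $N$-particle state with these properties \cite{Lieb81}.

\subsection{Definition of the current-density functionals}
Fix $\lambda\in\{0,1\}$ and let $\cE_A(\Gamma):=\cT_A(\Gamma)+\lambda\big(\cC(\Gamma)-D(\rho_\Gamma)\big)$. Using the velocity rather than the current as the argument, we define
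\[
\boxed{\Eb(\rho,v):=\inf_{\rho_\Gamma=\rho,\ j_\Gamma=\rho v}\cE_v(\Gamma)}\qquad
\boxed{G(\rho,v):=\inf_{\rho_\Gamma=\rho}\cE_v(\Gamma)}
\]
For $\lambda=1$, $\Eb$ is the gauge-corrected indirect energy of \cite{CLT}: the grand-canonical Vignale--Rasolt functional minus $D(\rho)+\int|j|^2/\rho$. For $\lambda=0$ it is $T(\rho,j)-\int|j|^2/\rho$, where $T(\rho,j)$ is the least kinetic energy of a state representing $(\rho,j)$. The difference of the two is the exchange-correlation energy $E^{\rm xc}$.

In $G$ the current is free and $-v$ acts as an external vector potential. If $\int\rho=N\in\N$, the \emph{canonical} functional $\Eb_N$ is defined like $\Eb$, with $N$-particle states only. Thus $G\le\Eb\le\Eb_N$.

\section{Main results}

\subsection{The magnetic uniform electron gas}
We begin with the thermodynamic limit, for which no geometric assumption is needed.

\begin{theorem}[Uniform electron gas]\label{thermo}
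There is a function $e_\lambda$ with the following property. Let $\rho_n\to\rho_0>0$ in $\R$ and $\nu_n\to\nu_0$ in $\R^3$. Let $0\le\chi_n\le1$ be compactly supported $H^1$ functions with $\int\chi_n^2\to\infty$ and
\begin{equation}\label{MM}
\int\big(|\nabla\chi_n|^2+\chi_n^2(1-\chi_n^2)\big)=o\Big(\int\chi_n^2\Big).
\end{equation}
Then
\[
\lim_{n\to\infty}\frac{\Eb(\rho_n\chi_n^2,a_{\nu_n})}{\int\chi_n^2}=\lim_{n\to\infty}\frac{G(\rho_n\chi_n^2,a_{\nu_n})}{\int\chi_n^2}=e_\lambda(\rho_0,|\nu_0|).
\]
If the numbers $N=\rho_n\int\chi_n^2$ are integers, $\Eb$ may be replaced by $\Eb_N$.
\end{theorem}

Theorem 3.1 of \cite{CLT} is the statement about $\Eb$ for fixed $\rho_0,\nu_0$ and $\chi_n^2=\one_{\Omega_n}*\eta_{\delta_n}$. Here $\eta_{\delta}$ is a smooth mollifier at scale $\delta$, $|\Omega_n|^{-1/3}\ll\delta_n\ll|\Omega_n|^{1/3}$, and
\begin{equation}\label{Fisher}
|\partial\Omega_n+B_r|\le Cr|\Omega_n|^{2/3}\qquad\text{for }0<r\le|\Omega_n|^{1/3}/C .
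\end{equation}
In that case the left side of \eqref{MM} is $O\big((\delta_n^{-1}+\delta_n)|\Omega_n|^{2/3}\big)$, so \eqref{MM} holds. Hence $e_1=e_\UEG$ and $e_0=\tau_\UEG$ in the notation of \cite{CLT}. We set $e_\lambda(0,\cdot)=0$. By a diagonal argument and \eqref{apriori} below, $e_\lambda$ is continuous.

Our main result allows the density and the vorticity to vary.

\begin{theorem}[Local density approximation]\label{lda}
Let $(\rho,j)$ be any representable pair, with velocity $v$ and vorticity $\nu$. Put $\rho_L(x)=\rho(x/L)$ and $v_L(x)=Lv(x/L)$. Then $(\rho_L,\rho_Lv_L)$ is representable, and
\[
\boxed{\lim_{L\to\infty}\frac{\Eb(\rho_L,v_L)}{L^3}=\lim_{L\to\infty}\frac{G(\rho_L,v_L)}{L^3}=\int_{\R^3}e_\lambda\big(\rho(x),|\nu(x)|\big)\,dx}
\]
The same limit holds for $\Eb_N$ along those $L$ for which $N=L^3\int\rho\in\N$. In particular, $L^{-3}E^{\rm xc}(\rho_L,v_L)\to\int(e_1-e_0)(\rho,|\nu|)$ in both ensembles.
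\end{theorem}

The rescaled pair has vorticity $\nu(x/L)$, so magnetic effects are of leading order. The hypothesis cannot be weakened, since $\Eb(\rho,v)$ is infinite for other pairs. For $j=0$ we obtain the nonmagnetic LDA for every $\sqrt\rho\in H^1$, including for Lieb's canonical functional, whose indirect part lies between $G$ and $\Eb_N$.

\begin{theorem}[Jellium]\label{jel}
Let $\rho_0>0$ and $\nu_0\in\R^3$. Let $\Omega_n$ be bounded open sets satisfying \eqref{Fisher}, with $N_n=\rho_0|\Omega_n|\in\N$ and $N_n\to\infty$. Let $J_n$ be the ground-state energy of
\[
\sum_{k}\Big[\big(-i\nabla_k-a_{\nu_0}(x_k)\big)^2-\int_{\Omega_n}\frac{\rho_0\,dy}{|x_k-y|}\Big]+\sum_{k<l}\frac1{|x_k-x_l|}+D(\rho_0\one_{\Omega_n})
\]
for $N_n$ fermions in $\Omega_n$ with Dirichlet conditions. Then $J_n/|\Omega_n|\to e_\UEG(\rho_0,|\nu_0|)$.
\end{theorem}

This is the Jellium of Lieb and Narnhofer \cite{LN} in the magnetic field $-\nu_0$. The case $\nu_0=0$ is proved in \cite{Cs1} with rotationally averaged states in balls, a symmetry which the field destroys.

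\subsection{Bounds on the kinetic energy functional and representability}
Let $\cH^1$ be the real Hardy space. Its norm is the $L^1$ norm of $\sup_{r>0}|f*\eta_r|$, for a fixed smooth mollifier $\eta\ge0$ \cite[Ch.~III]{Stein}. Let $c_\TF=\frac35(6\pi^2)^{2/3}$. The condition $\int|j|^2/\rho<\infty$ is understood to include $j=0$ a.e. on $\{\rho=0\}$.

\begin{theorem}[Representability]\label{rep}
A pair $(\rho,j)$ with $\rho\ge0$ is representable if and only if
\[
\boxed{\sqrt\rho\in H^1(\R^3),\qquad\int\frac{|j|^2}\rho<\infty,\qquad\rot j\in\cH^1}
\]
If $\int\rho=N\in\N$, it is then representable by a mixed $N$-particle state. For $0<\eps\le1$,
\begin{equation}\label{Tup}
T(\rho,j)\le(1+\eps)\int\Big(c_\TF\rho^{5/3}+\frac{|j|^2}\rho\Big)+\frac C\eps\int|\nabla\sqrt\rho|^2+C\|\rot j\|_{\cH^1}.
\end{equation}
Conversely, for $\eps=1$ the right side is at most $C\,T(\rho,j)$.
\end{theorem}

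A gauge-invariant upper bound, as asked for in \cite{CLT}, can be given in terms of Clebsch potentials.

\begin{proposition}\label{trial}
Let $\sqrt\rho\in H^1$, and let $v\in L^2(\rho\,dx)$ have a Clebsch potential $z$ with $\int\rho|\nabla z|^2<\infty$. For $0<\eps\le1$ there is a state with density $\rho$, current $\rho v$, $\cC(\Gamma)\le D(\rho)$ and
\[
\cT_v(\Gamma)\le(1+\eps)c_\TF\int\rho^{5/3}+\frac C\eps\int|\nabla\sqrt\rho|^2+\int\rho|\nabla z|^2 .
\]
If $\int\rho=N\in\N$, it can be taken to be an $N$-particle state.
\end{proposition}

\begin{remark}
Theorem 3.2 of \cite{CLT}, in the version cited, asserts representability whenever $\sqrt\rho\in H^1$ and $\int\rho(|v|^2+|Dv|)<\infty$. This is too general. Take $\sqrt\rho$ and $\psi$ in $C_c^\infty(B_{1/2})$, both equal to $1$ near $0$. Let $v=\psi(x)F(x_1)e_2$, where $F(s)=1/|\log s|$ for $s>0$ and $F(s)=0$ for $s\le0$. Then $v$ is bounded and $Dv\in L^1$. Near $0$ we have $(\rot j)_3=F'(x_1)\ge0$, and its maximal function is at least $cF(|x_1|)/|x_1|$, which is not integrable. So this pair is not representable.

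The proof in \cite{CLT} lets the width of a Gaussian depend on $x$ after derivatives have been taken. This is harmless at constant $Dv$, the case needed there for the thermodynamic limit. Our proofs do not rely on \cite{CLT}.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{trial} and Theorem \ref{rep}}
We use the superposition of Fermi seas from \cite{LLS20}, which was adapted to currents in \cite{CLT}. Here the current is carried by a coherent state.

\step{Step 1.} For $z\in\ell^2$ let $u(z)=e^{-|z|^2/2}\bigoplus_{n\ge0}z^{\otimes n}/\sqrt{n!}$. This is a unit vector, and
\[
\langle u(z'),u(z)\rangle=\exp\big(\langle z',z\rangle-\tfrac12|z|^2-\tfrac12|z'|^2\big).
\]
Let $U(x)=e^{ig(x)}u(z(x))$ and $v=\nabla g+\vv[z]$. Differentiating the last formula gives
\begin{equation}\label{coh}
\langle U,(-i\nabla-v)U\rangle=0,\qquad|(-i\nabla-v)U|^2=|\nabla z|^2 .
\end{equation}

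\step{Step 2.} There is a real $\phi\in C_c^\infty(0,\infty)$ with
\[
\int\phi^2=\int\frac{\phi^2}s=1,\qquad\int s^{2/3}\phi^2\le1+\eps,\qquad\int\frac{\phi^2}{s^2}\le1+\eps,\qquad\int s^2\phi'^2\le\frac C\eps .
\]
Indeed, take an $L^2$-normalized bump of width $c\sqrt\eps$ at $s=1$, and dilate it unitarily to obtain the second equality. Under $\phi^2ds$ the variable $1/s$ then has mean $1$ and deviates from it by $O(c\sqrt\eps)$. Taylor's formula gives the two middle bounds if $c$ is small.

Put $\phi_t(x)=\phi(t/\rho(x))$, which is in $H^1$ and vanishes where $\rho$ is small. We consider families $(g_t,z_t)=(t^{-\alpha}g,t^{-\alpha/2}z)$ with $\alpha\in\{0,1\}$, and the associated $U_t$ and $v_t$. Let $P_t$ be the projection onto the Fermi ball $|k|\le(6\pi^2t)^{1/3}$, which has density $t$. With $U_{t,m}$ the components of $U_t$ in an orthonormal basis, define
\[
\gamma=\int_0^\infty\sum_m\phi_tU_{t,m}\,P_t\,\overline{U_{t,m}}\phi_t\,\frac{dt}t .
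\]
Then $0\le\gamma\le\int\phi_t^2\,dt/t\le1$.

This operator is a superposition of rank-one operators built from the components of $\psi=e^{ik\cdot x}\phi_tU_t$. These functions are absolutely continuous on almost every line parallel to an axis. By \eqref{coh},
\[
\vv[\psi]=\phi_t^2(k+v_t),\qquad|\nabla\psi|^2=|\nabla\phi_t|^2+\phi_t^2\big(|k+v_t|^2+|\nabla z_t|^2\big).
\]
Integrating over $k$ and $t$, we find $\rho_\gamma=\int\phi_t^2\,dt=\rho$ and $j_\gamma=\int\phi_t^2v_t\,dt$. The kinetic energy density is at most
\begin{equation}\label{taudens}
(1+\eps)c_\TF\rho^{5/3}+\frac C\eps|\nabla\sqrt\rho|^2+\int_0^\infty\phi_t^2\big(|v_t|^2+|\nabla z_t|^2\big)\,dt .
\end{equation}
In both applications below this is integrable, so that $\psi\in H^1$ for a.e. $(t,k)$.

For $\alpha=0$ we get $j_\gamma=\rho v$, and the last term of \eqref{taudens} is $\rho|v|^2+\rho|\nabla z|^2$. Together with Section \ref{repsec}, this proves Proposition \ref{trial}.

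\step{Step 3.} We turn to the necessity in Theorem \ref{rep}. The div-curl lemma \cite{CLMS} states that $\|\nabla a\times\nabla b\|_{\cH^1}\le C\|\nabla a\|_2\|\nabla b\|_2$. Writing $\Phi_m=a_m+ib_m$, we have $\rot j=2\sum_m\nabla a_m\times\nabla b_m$, so $\|\rot j\|_{\cH^1}\le C\cT_0(\Gamma)$. The other terms of \eqref{Tup} are controlled by the pointwise bound $|\nabla\sqrt\rho|^2+|j|^2/\rho\le|\nabla\Phi|^2$ and the Lieb--Thirring inequality.

\step{Step 4.} Assume now the three conditions. Then $j\in L^{3/2}$ by the H\"older and Sobolev inequalities. We claim that, on all of $\R^3$,
\begin{equation}\label{clebschj}
j=\nabla g+\vv[z],\qquad g\in W^{1,1}_{\rm loc},\quad z\in L^6,\quad\|\nabla z\|_2^2\le C\|\rot j\|_{\cH^1}.
\end{equation}
This is a form of the decomposition of Lou and McIntosh \cite{LM}; a dual phenomenon appears in \cite{MV}. We include a proof.

Let $K=\rot(-\Delta)^{-1}$ and $\omega=\rot j$, so that $\rot K\omega=\omega$. By the atomic decomposition \cite[Ch.~III]{Stein}, $\omega$ is a linear combination of atoms whose coefficients have $\ell^1$ norm at most $C\|\omega\|_{\cH^1}$. An atom $f$ has mean zero, is supported in a ball $B(x_0,r)$, and has $\|f\|_2\le r^{-3/2}$. Hence $\|Kf\|_6+\|\nabla Kf\|_2\le Cr^{-3/2}$, and
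\[
|Kf(x)|+|x-x_0|\,|\nabla Kf(x)|\le Cr|x-x_0|^{-3}\qquad\text{for }|x-x_0|\ge2r .
\]
A dyadic partition of unity splits $Kf$ into pieces in $H_0^1(B(x_0,2^kr))$, $k\ge2$, with gradients of $L^2$ norm at most $C2^{-k}(2^kr)^{-3/2}$. Consequently,
\[
K\omega=\sum_mA_m\ \text{ in }L^{3/2},\qquad A_m\in H^1_0(B(x_m,r_m)),\qquad\sum_mr_m^{3/2}\|\nabla A_m\|_2\le C\|\omega\|_{\cH^1}.
\]
Write $A_m=\sum_{i=1}^3a_{mi}\nabla b_{mi}$, where $a_{mi}$ is the $i$th component of $A_m$ and $b_{mi}$ is $(x-x_m)_i$, cut off smoothly between the radii $r_m$ and $2r_m$. Then $\|\nabla b_{mi}\|_2\le Cr_m^{3/2}$. Discard the terms with $a_{mi}=0$, and multiply $a_{mi}$ and $b_{mi}$ by reciprocal constants so that their gradients have equal norms.

The map $z=(a_{mi}+ib_{mi})_{m,i}/\sqrt2$ obeys the bound in \eqref{clebschj}, and
\[
\vv[z]=\sum_{m,i}\big(a_{mi}\nabla b_{mi}-\tfrac12\nabla(a_{mi}b_{mi})\big)\quad\text{in }L^{3/2}.
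\]
Thus $j-\vv[z]\in L^{3/2}$ is curl-free, hence a gradient.

\step{Step 5.} Insert \eqref{clebschj} into Step 2 with $\alpha=1$, so that $v_t=j/t$. Since $\int\phi_t^2\,dt/t=\one_{\{\rho>0\}}$, we obtain $j_\gamma=j$. The last term of \eqref{taudens} is at most $(1+\eps)|j|^2/\rho+|\nabla z|^2$. This proves \eqref{Tup} and the sufficiency. \qed

\subsection{Further bounds}
The Lieb--Oxford and magnetic Lieb--Thirring inequalities \cite{LO,LiSe} read
\begin{equation}\label{LOLT}
\cC(\Gamma)-D(\rho_\Gamma)\ge-c_\LO\int\rho_\Gamma^{4/3},\qquad\cT_A(\Gamma)\ge c\int\rho_\Gamma^{5/3}.
\end{equation}
The second extends from bounded $A$ to $A\in L^2(\rho_\Gamma\,dx)$ by truncation. With Proposition \ref{trial}, for any Clebsch potential $z$ of $v$,
\begin{equation}\label{apriori}
-c_\LO\int\rho^{4/3}\le G(\rho,v)\le\Eb(\rho,v)\le C\cK(\rho,z),
\end{equation}
where $\cK(\rho,z):=\int\big(\rho^{5/3}+|\nabla\sqrt\rho|^2+\rho|\nabla z|^2\big)$.

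For a function $0\le\theta\le1$, the \emph{localized state} $\Gamma_\theta$ has one-particle density matrix $\theta\gamma\theta$ and pair density $\theta^2(x)\theta^2(y)\rho^{(2)}_\Gamma(x,y)$; see \cite{Lewin}. Its current is $\theta^2j_\Gamma$, and $\cC(\Gamma_\theta)\le\cC(\Gamma)$. Moreover,
\begin{gather}
\cT_A(\Gamma_\theta)=\int\big(\theta^2|(-i\nabla-A)\Phi|^2+\rho_\Gamma|\nabla\theta|^2+\theta\nabla\theta\cdot\nabla\rho_\Gamma\big),\label{loc1}\\
\cT_{A'}(\Gamma_\theta)^{1/2}\le\cT_A(\Gamma)^{1/2}+\|\sqrt{\rho_\Gamma}\,\nabla\theta\|_2+\|\sqrt{\rho_\Gamma}\,\theta(A-A')\|_2 .\label{loc2}
\end{gather}

States with disjoint supports and finite total mean particle number have an antisymmetric product, on which $\rho$, $j$ and $\cE_A$ are additive. For a random state with density $\rho_\omega$,
\begin{equation}\label{mix}
\cE_A(\Ex\Gamma_\omega)=\Ex\,\cE_A(\Gamma_\omega)+\lambda\,\Ex D(\rho_\omega-\Ex\rho_\omega).
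\end{equation}
States depending on parameters will be chosen measurably. This is possible by the Jankov--von Neumann theorem, because all our constraints and energies are Borel functions on the trace class.

\subsection{Transformation properties}\label{transf}
The functionals are invariant under simultaneous rotations of $\rho$ and $v$. Since $a_\nu(x)-a_\nu(x-y)$ is constant in $x$, a translation by $y$ followed by a gauge transformation shifts all of $\rho$, $\rho^{(2)}$, $j-\rho a_\nu$ and $|(-i\nabla-a_\nu)\Phi|^2$ by $y$. We call this a \emph{magnetic translation}.

A dilation by $\beta$ maps $(\rho,a_\nu)$ to $(\beta^{-3}\rho(\cdot/\beta),a_{\nu/\beta^2})$ and preserves the particle number. The quantity $\cE_{a_\nu}+c_\LO\int\rho^{4/3}$ is the sum of the kinetic energy and a nonnegative term, which scale as $\beta^{-2}$ and $\beta^{-1}$. For $\beta$ near $1$, the energy therefore changes by
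\begin{equation}\label{dil}
O(|\beta-1|)\Big(|\cE_{a_\nu}|+\int\rho^{4/3}\Big).
\end{equation}

\subsection{Decoupling lower bound}
We follow the tiling scheme of \cite{GS,LLS20}. Cut the unit cube into 24 rotated and translated copies of a tetrahedron $\triangle$ with barycenter $0$, and repeat periodically. Shift this tiling by a uniformly distributed vector of the cube, dilate it by $t\ell$ with $t$ uniform in $[1,2]$, and rotate it by a Haar distributed $R\in SO(3)$.

Here $\ell$ is large. Put $\delta=\ell^{-1/2}$, fix a radial probability density $\eta\in C_c^\infty(B_1)$, and let $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$. Define
\[
\xi=\xi^{t,R}=\big(\one_{t\ell R\triangle}*\eta_{t\delta}\big)^{1/2},\qquad
\txi=\beta^{-3/2}\xi(\cdot/\beta),\qquad\beta=1-C_0\delta/\ell ,
\]
with $C_0$ so large that $\txi$ is supported in the interior of $t\ell R\triangle$. A nonnegative $f$ satisfies $|\nabla f|^2\le2f\|D^2f\|_\infty$, so both functions are Lipschitz with constant $C/\delta$. With $V=|t\ell\triangle|$,
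\begin{equation}\label{xi}
\int\xi^2=\int\txi^2=V,\qquad\int\big(|\nabla\xi|^2+|\nabla\txi|^2\big)\le C\ell^{-1/2}V .
\end{equation}
All supports are compact subsets of an open ball $Q$ of radius $C\ell$ about $0$.

Let $\xi_k$ and $\txi_k$ be the copies attached to the $k$th tile. Then $\sum_k\xi_k^2=1$, while the $\txi_k$ have disjoint supports and $\Ex\sum_k\txi_k^2=1$. For any functional $H$,
\begin{equation}\label{avg}
\Ex\sum_kH(\xi_k)=\Ex_{t,R}\,\frac1V\int_{\R^3}H\big(\xi(\cdot-y)\big)\,dy ,
\end{equation}
and likewise for $\txi$.

For a background $0\le b\in L^1\cap L^2$ put $\cJ_A(\Gamma,b)=\cE_A(\Gamma)+\lambda D(\rho_\Gamma-b)$. This is affine in $\Gamma$. The following is a smeared Graf--Schenker inequality, as in \cite{GS,LLS20}.

\begin{lemma}\label{low}
There are constants $\kappa_\ell\to1$ such that, with $\rho=\rho_\Gamma$,
\[
\cJ_A(\Gamma,b)\ge\kappa_\ell\,\Ex\sum_k\cJ_A(\Gamma_{\xi_k},\xi_k^2b)-\frac C{\sqrt\ell}\Big(\|\rho\|_1+\min\big\{\|\rho\|_2\|b\|_2,\|\rho\|_1\|b\|_\infty\big\}\Big).
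\]
In particular, taking $b=\rho$,
\begin{equation}\label{Glow}
G(\rho,v)\ge\kappa_\ell\,\Ex\sum_kG(\xi_k^2\rho,v)-\frac C{\sqrt\ell}\int(\rho+\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
We will have $\kappa_\ell\le1$, so the kinetic part follows from \eqref{loc1}, \eqref{xi} and $\cT_A\ge0$.

For the Coulomb part fix $t$. The average of $\sum_k\xi_k^2(x)\xi_k^2(y)$ is $h*\mu(x-y)$, where $\mu=\eta_{t\delta}*\eta_{t\delta}$ and $h(x)$ is the rotational average of $|t\ell\triangle\cap(t\ell\triangle+x)|/V$. Two translates of a simplex intersect in a homothetic simplex, so $h$ is an average of functions $(1-s|x|)_+^3$ with $c\le s\ell\le C$. As a function of $r=|x|$ it has $h'\le0$, $h''\le C\ell^{-2}$ and $-h'$ convex.

Thus $\Delta h\le C\ell^{-2}$ in $\R^3$. Since $h*\mu$ vanishes for $r\ge C\ell$, the mean value inequality gives
\[
h*\mu\le h+\sigma e^{-r/\ell},\qquad\sigma=C\delta^2/\ell^2 .
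\]
Set $\kappa_\ell=(1+\sigma)^{-1}$ and $H=\kappa_\ell(h+\sigma e^{-r/\ell})$, and split
\[
\frac1r=\kappa_\ell\frac{h*\mu}r+W+U,\qquad W=\frac{1-H}r,\qquad U=\frac{H-\kappa_\ell\,h*\mu}r\ge0 .
\]
We have $H(0)=1$ and $W(0)\le C/\ell$. The Fourier transform of $W$ is $4\pi p^{-2}\int_0^\infty(-H')\cos(pr)\,dr$. It is nonnegative by P\'olya's criterion, as $-H'$ is convex and decreases to zero. By Newton's theorem,
\[
\int U\le\int h\Big(\frac1r-\mu*\frac1r\Big)+C\sigma\ell^2\le C\delta^2 .
\]
Now integrate the splitting against $\frac12(\rho^{(2)}_\Gamma-\rho\otimes b-b\otimes\rho+b\otimes b)$. The first term gives $\kappa_\ell$ times the localized Coulomb energies. The second is at least $-\frac12W(0)\int\rho$, and the third is at least $-\int\rho\,(U*b)$.
\end{proof}

\subsection{Decoupling upper bound}
Part (i) of the next lemma follows \cite{LLS20}. Part (ii) passes to a fixed particle number without changing the density or the current.

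\begin{lemma}\label{up}
Let $(\rho,\rho v)$ be representable. For each tiling let $\Gamma_k$ be states with densities $\txi_k^2\rho$, such that $\Ex\sum_kj_{\Gamma_k}=\rho v$. Put $S=\Ex\sum_k\cE_v(\Gamma_k)$.
\begin{itemize}
\item[(i)] We have $\Eb(\rho,v)\le S+C\ell^{-1/2}\int\rho^2$.
\item[(ii)] Suppose that $\int\rho=N\ge2^{12}$ is an integer, and that $S$, $\int\rho^2$ and $\cK(\rho,z)$ are at most $KN$, where $z$ is a Clebsch potential of $v$. Then
\[
\Eb_N(\rho,v)\le S+C\ell^{-1/2}\int\rho^2+C'N^{23/24},
\]
where $C'$ depends only on $K$ and $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Proof of (i).} The function $P=\sum_k\txi_k^2-1$ is periodic, bounded and of mean zero. It is $O(\delta/\ell)$ outside a set of relative volume $O(\delta/\ell)$. Its Fourier coefficients $c_m$, $m\in\mathbb Z^3\setminus\{0\}$, have moduli independent of the random parameters. The embedding $L^{6/5}\subset H^{-1}$ on the unit torus gives $\sum|c_m|^2|m|^{-2}\le C(\delta/\ell)^{5/3}$.

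The $m$th frequency is $q_m=2\pi Rm/(t\ell)$. Its law has density at most $C(\ell/|m|)^3$ and lives in a ball of radius $C|m|/\ell$, so $\Ex|p+q_m|^{-2}\le C\ell^2|m|^{-2}$ for every $p$. Averaging over the shift removes the cross terms between different $m$. Therefore
\begin{align}
\Ex D(\rho P)&=C\sum_m|c_m|^2\,\Ex\int\frac{|\widehat\rho(p)|^2}{|p+q_m|^2}\,dp\le\frac C{\sqrt\ell}\int\rho^2,\label{var1}\\
\Ex\Big(\int\rho P\Big)^2&=C\sum_m|c_m|^2\,\Ex|\widehat\rho(q_m)|^2\le C\ell^3\int\rho^2.\label{var2}
\end{align}
The average of the product of the $\Gamma_k$ represents $(\rho,\rho v)$, and (i) follows from \eqref{mix} and \eqref{var1}.

\step{Proof of (ii).} For $\lambda=0$ we have $\Eb_N=\Eb$ by Section \ref{repsec}, so let $\lambda=1$. We reserve a few tiles to absorb the fluctuations of the particle number.

Let $\eps=N^{-1/12}$ and mark each tile independently with probability $\eps$. Let $\sigma$ be the sum of $\txi_k^2\rho$ over the marked tiles, and $M=\int\sigma$. Let $\Gamma'$ be the product of the unmarked $\Gamma_k$. We regard it as a mixture of its normalized sectors $\Gamma'_X$, with random particle number $X$. Put $Z=N-X-M$.

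The particle number $n_k$ of $\Gamma_k$ satisfies $\langle n_k(n_k-1)\rangle\le C\ell\,\cC(\Gamma_k)$, and
\[
\Ex\sum_k\cC(\Gamma_k)\le S+\Ex\sum_kD(\txi_k^2\rho)\le S+C\ell^2\int\rho^2 .
\]
Given the tiling, $M$ and $X+M$ are sums of independent variables, one for each tile, with second moments at most $\langle n_k^2\rangle$. Their conditional means are $\eps\int\rho(1+P)$ and $\int\rho(1+P)$. With \eqref{var2} we obtain
\[
\Ex M=\eps N,\qquad\Var M+\Ex Z^2\le C'N .
\]

Let $\vartheta_0=Z/M$ on the event $\{M\ge\eps N/2,\ |Z|\le\eps M/2\}$, and $\vartheta_0=0$ otherwise. Using an independent coin, set
\[
\vartheta=\vartheta_0\ \text{ with probability }1-\eps,\qquad\vartheta=-\tfrac{1-\eps}\eps\,\vartheta_0\ \text{ with probability }\eps .
\]
Then $|\vartheta|\le\frac12$ and $\Ex\vartheta^2\le C'\eps^{-3}N^{-1}$. Also, $\vartheta$ has mean zero conditionally on the tiling, the marks and $X$.

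Let $\Gamma''$ be the state of Proposition \ref{trial} with density $(1+\vartheta)\sigma$ and velocity $v$, with a fixed particle number whenever $(1+\vartheta)M$ is an integer. Then $\Ex\cT_v(\Gamma'')\le C\,\Ex\cK(\sigma,z)\le C'\eps N$. Let $\widehat\Gamma$ be the average of the product of $\Gamma'_X$ and $\Gamma''$.

All terms linear in $\vartheta$ average to zero. Hence $\widehat\Gamma$ has density $\rho$ and current $(1-\eps)\rho v+\eps\rho v=\rho v$, and
\begin{align*}
\cE_v(\widehat\Gamma)&\le(1-\eps)S+\Ex\cT_v(\Gamma'')+\Ex D(\rho P)+\Ex\big[\vartheta^2D(\sigma)\big]\\
&\le S+C\ell^{-1/2}\int\rho^2+C'N^{11/12}.
\end{align*}
We used $S\ge-C'N$, which follows from \eqref{LOLT}, and $D(\sigma)\le C\|\rho\|_{6/5}^2\le C'N^{5/3}$. By \eqref{LOLT} again, $\cT_v(\widehat\Gamma)\le C'N$.

Chebyshev's inequality shows that the particle number of $\widehat\Gamma$ differs from $N$ with probability $p\le\eps+C'\eps^{-4}N^{-1}\le C'\eps$. Write $\widehat\Gamma=(1-p)\Gamma^{(N)}+p\Gamma_*$, with $\Gamma^{(N)}$ an $N$-particle state. If $p>0$, the \emph{mean} particle number of $\Gamma_*$ is exactly $N$. By Section \ref{repsec} we may replace $\Gamma_*$ by an $N$-particle state with the same one-particle density matrix and Coulomb energy at most $D(\rho_{\Gamma_*})$. By \eqref{LOLT}, this raises the energy by at most
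\[
c_\LO\,p\int\rho_{\Gamma_*}^{4/3}\le Cp\sqrt{N\cT_v(\Gamma_*)}\le C\sqrt{pN\cT_v(\widehat\Gamma)}\le C'N^{23/24}.\qedhere
\]
\end{proof}

\subsection{Stability of the energy in a tetrahedron}
In this subsection $\ell,t,R$ are fixed, and $\xi$ stands for either $\xi$ or $\txi$. The lemma does not require the velocities to converge in $L^2$, even modulo gradients.

\begin{lemma}\label{cell}
Let $\rho_0>0$, let $z_0:\R^3\to\ell^2$ be linear, and put $v_0=\vv[z_0]$. Suppose that $\sqrt{\rho_n}\to\sqrt{\rho_0}$ in $H^1(Q)$, that $v_n\in L^2(Q,\rho_n\,dx)$, and that
\[
v_n=\nabla g_n+\vv[z_0+\zeta_n]\quad\text{a.e. on }\{\rho_n>\rho_0/4\},
\]
where $g_n\in H^1(Q)$ and $\zeta_n\to0$ in $H^1(Q;\ell^2)$.
\begin{itemize}
\item[(i)] We have $\liminf G(\xi^2\rho_n,v_n)\ge G(\xi^2\rho_0,v_0)$.
\item[(ii)] If, in addition, $v_n$ has a Clebsch potential $z_n$ such that $\rho_n|\nabla z_n|^2$ converges in $L^1(Q)$, then $\limsup\Eb(\xi^2\rho_n,v_n)\le\Eb(\xi^2\rho_0,v_0)$.
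\end{itemize}
\end{lemma}

\begin{proof}
Since $D(\xi^2\rho_n)\to D(\xi^2\rho_0)$, we may work with the affine energy $\cF_A=\cT_A+\lambda\cC$. After adding $\Imag\langle z_0,\zeta_n\rangle$ to $g_n$, the hypothesis reads
\[
v_n=\nabla g_n+v_0+w_n,\qquad w_n=\Imag\langle\zeta_n,2\nabla z_0+\nabla\zeta_n\rangle .
\]
Fix $0<s<1/4$; below, $K$ is independent of $s$ and $n$. Let
\[
\theta_n=\big(1-c_s^{-1}(|\sqrt{\rho_n}-\sqrt{\rho_0}|+|\zeta_n|)\big)_+ ,
\]
with $c_s>0$ so small that $|\zeta_n|\le1$ and $|\rho_n/\rho_0-1|\le s/2$ wherever $\theta_n>0$. Then
\begin{equation}\label{theta}
\theta_n\to1\ \text{ in }H^1(Q),\qquad\theta_nw_n\to0\ \text{ in }L^2(Q).
\end{equation}

\step{Proof of (i).} Let $\Gamma_n$ have density $\xi^2\rho_n$ and bounded $\cF_{v_n}(\Gamma_n)$. Localize it with $\theta_n'=\theta_n\sqrt{(1-s)\rho_0/\rho_n}\le1$, and apply the gauge transformation $-g_n$. The resulting state $\Gamma^1$ has density $(1-s)\theta_n^2\xi^2\rho_0$. We have $\sqrt{\rho_n}\nabla\theta'_n\to0$ in $L^2$, so \eqref{loc2} and \eqref{theta} give $\cF_{v_0}(\Gamma^1)\le\cF_{v_n}(\Gamma_n)+o(1)$.

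Let $\Gamma^2$ be the state of Proposition \ref{trial} with velocity $v_0$ and density $s^{-1}\big(1-(1-s)^2\theta_n^2\big)\xi^2\rho_0$. The square root of this density tends to $\sqrt{(2-s)\rho_0}\,\xi$ in $H^1$, so $\limsup\cF_{v_0}(\Gamma^2)\le K$.

The mixture $(1-s)\Gamma^1+s\Gamma^2$ has density $\xi^2\rho_0$, and its energy is at most $\cF_{v_n}(\Gamma_n)+sK+o(1)$. Letting $n\to\infty$ and then $s\to0$ proves (i).

\step{Proof of (ii).} Let $\Gamma$ be a state of finite energy with density $\xi^2\rho_0$ and velocity $v_0$. Put $\sigma_n=\theta_n^2\xi^2\rho_0$. We mix three states.

The first, $\Gamma^1$, is $\Gamma_{\theta_n}$ followed by the gauge transformation $g_n$. It has density $\sigma_n$ and velocity $v_n-w_n$. By \eqref{loc2} and \eqref{theta}, $\cF_{v_n}(\Gamma^1)\le\cF_{v_0}(\Gamma)+o(1)$.

The second corrects the current. With $k=(1-s)/s$, the field
\[
v_n'=v_n+(k-1)w_n=\nabla g_n+v_0+kw_n
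\]
has the Clebsch potential $z_n'=\big(z_0+k\zeta_n,\sqrt{k^2-k}\,\overline{\zeta_n}\big)$ on $\{\sigma_n>0\}$, because $\vv[\overline{\zeta_n}]=-\vv[\zeta_n]$. Note that $\nabla z_n'\to(\nabla z_0,0)$ in $L^2(Q)$. Let $\Gamma^2$ be the state of Proposition \ref{trial} with density $\sigma_n$ and velocity $v_n'$. Then
\[
\cF_{v_n}(\Gamma^2)=\cF_{v_n'}(\Gamma^2)+(k-1)^2\int\sigma_n|w_n|^2\le K+o(1).
\]

The third corrects the density. Define $f_n\ge0$ by $sf_n^2=\rho_n-(1-s)\theta_n^2\rho_0$. The choice of $\theta_n$ gives
\[
\tfrac12\rho_n\le f_n^2\le s^{-1}\rho_n,\qquad|\nabla f_n|\le C_s\big(|\nabla\sqrt{\rho_n}|+|\nabla\theta_n|\big),
\]
with $C_s$ independent of $n$. Hence $f_n\to\sqrt{\rho_0}$ in $H^1(Q)$, and $f_n^2/\rho_n\to1$ boundedly in measure. So $f_n^2|\nabla z_n|^2$ has the same $L^1$ limit as $\rho_n|\nabla z_n|^2$. Proposition \ref{trial} gives a state $\Gamma^3$ with density $\xi^2f_n^2$, velocity $v_n$ and $\cF_{v_n}(\Gamma^3)\le K+o(1)$.

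The mixture $(1-2s)\Gamma^1+s\Gamma^2+s\Gamma^3$ has density $\xi^2\rho_n$. Its current is exactly $\xi^2\rho_nv_n$, since $s(k-1)=1-2s$. Its energy is at most $\cF_{v_0}(\Gamma)+2sK+o(1)$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thermo}}
Constants may now depend on $\rho_0$ and $\nu_0$. By a rotation and a dilation, using \eqref{dil} and \eqref{apriori}, we may assume that $\rho_n=\rho_0$ and $\nu_n=|\nu_n|e_3$. Write $a_n=a_{\nu_n}$ and $a_0=a_{\nu_0}$. Their linear Clebsch potentials converge. Define
\[
g_\ell(\rho_0,|\nu_0|):=\Ex_{t,R}\,\frac{G(\xi^2\rho_0,a_0)}V .
\]
This depends only on $|\nu_0|$ because of the average over $R$, and it is bounded in $\ell$ by \eqref{apriori}.

\step{Step 1: upper bound.} For each $(t,R)$, take a near-minimizer for $G(\xi^2\rho_0,a_0)$ and dilate it by $\beta$. This gives a state $\Gamma$ with density $\txi^2\rho_0$. Since $|(\beta^{-2}-1)a_0|\le C\ell^{-1/2}$ on $Q$, \eqref{dil} and \eqref{loc2} yield, for large $n$,
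\[
\cE_{a_n}(\Gamma)\le G(\xi^2\rho_0,a_0)+C\ell^{-1/2}V .
\]
Apply the linear gauge transformation that makes $\int(j_\Gamma-\rho_\Gamma a_n)=0$. This can only lower $\cT_{a_n}(\Gamma)$.

Let $\Gamma_y$ be the magnetic translate of $\Gamma$ by $y$. In the tile centered at $y$ we place the localized state $(\Gamma_y)_{\chi_n}$. By \eqref{avg} and the choice of gauge, the averaged current is exactly $\rho_0\chi_n^2a_n$, so Lemma \ref{up} applies.

When \eqref{loc1} is integrated over $y$, its last term disappears. We obtain
\begin{multline*}
\int\cE_{a_n}\big((\Gamma_y)_{\chi_n}\big)\,dy=\cT_{a_n}(\Gamma)\int\chi_n^2+\rho_0V\int|\nabla\chi_n|^2\\
+\frac\lambda2\iint\frac{\rho^{(2)}_\Gamma(x,x')-\rho_\Gamma(x)\rho_\Gamma(x')}{|x-x'|}\,\Sigma_n(x-x')\,dx\,dx',
\end{multline*}
where $\Sigma_n(h)=\int\chi_n^2\,\chi_n^2(\cdot+h)$. Now
\[
\Big|\Sigma_n(h)-\int\chi_n^2\Big|\le\int\chi_n^2(1-\chi_n^2)+2|h|^2\int|\nabla\chi_n|^2 .
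\]
Only $|h|\le C\ell$ occurs, and $\lambda(\cC(\Gamma)+D(\rho_\Gamma))$ is bounded uniformly in $n,t,R$. By \eqref{MM}, the integral over $y$ is therefore $(\cE_{a_n}(\Gamma)+o(1))\int\chi_n^2$, uniformly in $(t,R)$. Lemma \ref{up} gives
\begin{equation}\label{tup}
\limsup_{n\to\infty}\frac{\Eb(\rho_0\chi_n^2,a_n)}{\int\chi_n^2}\le g_\ell+C\ell^{-1/2},
\end{equation}
and the same bound for $\Eb_N$.

\step{Step 2: lower bound.} Fix $(t,R)$ and $\eps>0$, and put $G_0=G(\xi^2\rho_0,a_0)$. For $0\le\chi\le1$ let $M(\chi)=\int_Q\big(|\nabla\chi|^2+\chi^2(1-\chi^2)\big)$. We claim that there is a constant $C_\eps$ such that, for large $n$ and all such $\chi$,
\begin{equation}\label{dich}
G(\xi^2\rho_0\chi^2,a_n)\ge\frac{G_0-\eps}{|Q|}\int_Q\chi^2-C_\eps M(\chi).
\end{equation}

Otherwise, by the lower bound in \eqref{apriori}, there is a sequence of counterexamples with $n\to\infty$ and $M(\chi)=o(\int_Q\chi^2)$. Let $m^2$ be the mean of $\chi^2$ on $Q$. By Poincar\'e's inequality, $\chi/m\to1$ in $H^1(Q)$, hence in $L^4(Q)$. Since $\int_Q\chi^4/\int_Q\chi^2\to1$, it follows that $m\to1$. Thus $\chi\to1$ in $H^1(Q)$, contradicting Lemma \ref{cell}(i).

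Apply \eqref{dich} to $\chi_n(\cdot+y)$ and integrate over $y$. By \eqref{MM}, the $M$-term is $o(\int\chi_n^2)$. We then use \eqref{Glow}, \eqref{avg}, magnetic translations and Fatou's lemma in $(t,R)$ to get
\begin{equation}\label{tlow}
\liminf_{n\to\infty}\frac{G(\rho_0\chi_n^2,a_n)}{\int\chi_n^2}\ge\kappa_\ell\,g_\ell-C\ell^{-1/2}.
\end{equation}

\step{Step 3.} The left sides of \eqref{tup} and \eqref{tlow} do not depend on $\ell$, and $G\le\Eb\le\Eb_N$. Hence $\limsup g_\ell\le\liminf g_\ell$, and all the quotients converge to
\[
e_\lambda(\rho_0,|\nu_0|):=\lim_{\ell\to\infty}g_\ell(\rho_0,|\nu_0|).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{lda}}
Let $\Phi$ come from a state representing $(\rho,j)$, and put $z=\Phi/|\Phi|$. Then $Lz(\cdot/L)$ is a Clebsch potential of $v_L$, with gradient $(\nabla z)(\cdot/L)$. By \eqref{zPhi} and Proposition \ref{trial}, the rescaled pair is representable.

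\step{Step 1: reduction to one tile.} For $x\in\R^3$ and $y\in Q$ put
\[
\rho_{L,x}(y)=\rho(x+y/L),\qquad v_{L,x}(y)=Lv(x+y/L).
\]
Apply Lemma \ref{up} with near-minimizers for $\Eb(\txi_k^2\rho_L,v_L)$, and apply \eqref{Glow}. By \eqref{avg},
\begin{align}
L^{-3}\Eb(\rho_L,v_L)&\le\Ex_{t,R}\int\frac{\Eb(\txi^2\rho_{L,x},v_{L,x})}V\,dx+\frac C{\sqrt\ell}\int\rho^2,\label{L1}\\
L^{-3}G(\rho_L,v_L)&\ge\kappa_\ell\,\Ex_{t,R}\int\frac{G(\xi^2\rho_{L,x},v_{L,x})}V\,dx-\frac C{\sqrt\ell}\int(\rho+\rho^2).\label{L2}
\end{align}
Here $\rho\in L^2$ by Sobolev's inequality.

Let $m=\rho+\rho^{5/3}+|\nabla\Phi|^2\in L^1$. For $L\ge1$, \eqref{apriori} and \eqref{zPhi} bound both integrands in absolute value by $C_\ell\,m_L(x)$, where $m_L(x)$ is the mean of $m$ on $x+Q/L$. We have $m_L\to m$ a.e. and $\int m_L=\int m$. So Fatou's lemma applies in both directions as $L\to\infty$. The same bound verifies the hypotheses of Lemma \ref{up}(ii), so \eqref{L1} also holds for $\Eb_N$, up to $o(1)$.

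\step{Step 2: blow-up.} At almost every point of $\{\rho=0\}$ we have $\nabla\Phi=0$, hence $m=0$. Both integrands tend to zero there.

For rational $q>0$, the map $z^q=\Phi/\max(|\Phi|,q)$ is in $H^1$, and it agrees with $z$ on $\{|\Phi|>q\}$. Consider a point $x$ with $\rho_0:=\rho(x)>0$. After discarding a null set, we may assume that
\begin{itemize}
\item $x$ is an $L^2$-Lebesgue point of $\sqrt\rho$, of $\nabla\sqrt\rho$ and of every $\nabla z^q$;
\item $x$ is a Lebesgue point of $\rho|\nabla z|^2$, and \eqref{zPhi} holds at $x$;
\item $\nabla z^q(x)=\nabla z(x)$ for all $q<\sqrt{\rho_0}$.
\end{itemize}
Then $\sqrt{\rho_{L,x}}\to\sqrt{\rho_0}$ in $H^1(Q)$.

Fix a rational $q<\sqrt{\rho_0}/2$ and let $z_0(y)=y\cdot\nabla z(x)$. Write
\[
Lz^q(x+y/L)=c_L+z_0(y)+\zeta_L(y),
\]
where $c_L$ is constant and $\zeta_L$ has mean zero on $Q$. Then $\nabla\zeta_L\to0$ in $L^2(Q)$, so $\zeta_L\to0$ in $H^1(Q)$ by Poincar\'e's inequality. On $\{\rho_{L,x}>\rho_0/4\}$ we have
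\[
v_{L,x}=\nabla\Imag\langle c_L,z_0+\zeta_L\rangle+\vv[z_0+\zeta_L].
\]
By \eqref{zPhi}, $\vv[z_0]=a_{\nu(x)}$. Finally, $z_L(y)=Lz(x+y/L)$ is a Clebsch potential of $v_{L,x}$, and $\rho_{L,x}|\nabla z_L|^2$ converges in $L^1(Q)$. Both parts of Lemma \ref{cell} therefore apply.

\step{Step 3.} We have shown that
\begin{align*}
\limsup_{L\to\infty}L^{-3}\Eb(\rho_L,v_L)&\le\Ex_{t,R}\int\frac{\Eb(\txi^2\rho(x),a_{\nu(x)})}V\,dx+\frac C{\sqrt\ell}\int\rho^2,\\
\liminf_{L\to\infty}L^{-3}G(\rho_L,v_L)&\ge\kappa_\ell\int g_\ell\big(\rho(x),|\nu(x)|\big)\,dx-\frac C{\sqrt\ell}\int(\rho+\rho^2),
\end{align*}
and the first bound also holds for $\Eb_N$.

Let $\ell\to\infty$. For fixed $(t,R)$, the cutoffs $\xi(\cdot/\beta)$ satisfy \eqref{MM}, and $\beta^{-3}\rho(x)\to\rho(x)$. By Theorem \ref{thermo} and its proof, both integrands tend to $e_\lambda(\rho(x),|\nu(x)|)$. By \eqref{apriori} and \eqref{xi}, they are dominated, uniformly in $\ell$, by $C(\rho+\rho^{5/3}+\rho|\nu|)\in L^1$. Dominated convergence and $G\le\Eb\le\Eb_N$ finish the proof. \qed

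\subsection{Proof of Theorem \ref{jel}}
Let $\lambda=1$, drop the index $n$, and put $b=\rho_0\one_\Omega$ and $L=|\Omega|^{1/3}$. The Jellium energy of a state is $\cJ_{a_0}(\Gamma,b)$.

\step{Upper bound.} Take $\chi=\min\{1,(L^{1/2}\dist(\cdot,\Omega^c)-1)_+\}$ and $\rho'=N/\int\chi^2$. By \eqref{Fisher}, $\chi$ differs from $\one_\Omega$ on a set of volume $O(L^{3/2})$. Hence
\[
\int|\nabla\chi|^2=O(L^{5/2}),\qquad\rho'=\rho_0+O(L^{-3/2}),\qquad\|\rho'\chi^2-b\|_{6/5}^2=O(L^{5/2}).
\]
Thus $J\le\Eb_N(\rho'\chi^2,a_0)+O(L^{5/2})$, and Theorem \ref{thermo} applies.

\step{Lower bound.} Apply Lemma \ref{low} to an $N$-particle state $\Gamma$ in $\Omega$. The error is at most $C\ell^{-1/2}|\Omega|$. Fix $(t,R)$. In \eqref{avg} only $y\in Y:=\Omega+Q$ contribute.

Let $\Gamma_y$ be $\Gamma_{\xi(\cdot-y)}$, magnetically translated by $-y$, and let $b_y=b(\cdot+y)$. The average $\overline\Gamma=|Y|^{-1}\int_Y\Gamma_y\,dy$ is a state whose density is exactly $\xi^2N/|Y|$.

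We have $b_y\le\rho_0$ always. Moreover, $b_y=\rho_0$ on $Q$ for all $y\in Y$ outside $\partial\Omega+Q$, a set of volume $o(|\Omega|)$. Since $\cJ_{a_0}$ is affine in the state,
\begin{align*}
\int_Y\cJ_{a_0}(\Gamma_y,\xi^2b_y)\,dy&\ge|Y|\,\cJ_{a_0}(\overline\Gamma,\xi^2\rho_0)-o(|\Omega|)\\
&\ge|Y|\,G\big(\xi^2N/|Y|,a_0\big)-o(|\Omega|),
\end{align*}
uniformly in $\Gamma$, $t$ and $R$. As $N/|Y|\to\rho_0$, Lemma \ref{cell}(i) and Fatou's lemma give $\liminf J_n/|\Omega_n|\ge\kappa_\ell g_\ell-C\ell^{-1/2}$. It remains to let $\ell\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. 76 (1994), 3--89.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem{CP} C. Cotar and M. Petrache, \emph{Equality of the Jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials}, arXiv:1707.07664.
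\bibitem{Cs1} M. A. Csirik, \emph{Equality of the Jellium and the uniform electron gas energies}, arXiv:2610.20910.
\bibitem{Cs2} M. A. Csirik, \emph{The transverse spin-gradient approximation in noncollinear spin density functional theory}, arXiv:2611.34301.
\bibitem{CLPT} M. A. Csirik, A. Laestadius, M. Penz and E. I. Tellgren, \emph{Density functionals for the Pauli--Fierz Hamiltonian}, arXiv:2611.01208.
\bibitem{CLT} M. A. Csirik, A. Laestadius and E. I. Tellgren, \emph{Thermodynamic limit for the magnetic uniform electron gas and representability of density-current pairs}, arXiv:2401.10885 (January 2024).
\bibitem{GS} G. M. Graf and D. Schenker, \emph{On the molecular limit of Coulomb gases}, Comm. Math. Phys. 174 (1995), 215--227.
\bibitem{Lewin} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.
\bibitem{LLS18} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. 5 (2018), 79--116.
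\bibitem{LLS19} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Floating Wigner crystal with no boundary charge fluctuations}, Phys. Rev. B 100 (2019), 035127.
\bibitem{LLS20} M. Lewin, E. H. Lieb and R. Seiringer, \emph{The local density approximation in density functional theory}, Pure Appl. Anal. 2 (2020), 35--73.
\bibitem{LLS23} M. Lewin, E. H. Lieb and R. Seiringer, \emph{Universal functionals in density functional theory}, in Density Functional Theory, Springer, 2023, 115--182.
\bibitem{Lieb81} E. H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. 46 (1981), 457--459.
\bibitem{LN} E. H. Lieb and H. Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. 12 (1975), 291--310.
\bibitem{LO} E. H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. 19 (1981), 427--439.
\bibitem{LS} E. H. Lieb and R. Schrader, \emph{Current densities in density-functional theory}, Phys. Rev. A 88 (2013), 032516.
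\bibitem{LiSe} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.
\bibitem{LM} Z. Lou and A. McIntosh, \emph{Hardy space of exact forms on $\R^N$}, Trans. Amer. Math. Soc. 357 (2005), 1469--1496.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Form boundedness of the general second-order differential operator}, Comm. Pure Appl. Math. 59 (2006), 1286--1329.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{TKH} E. I. Tellgren, S. Kvaal and T. Helgaker, \emph{Fermion $N$-representability for prescribed density and paramagnetic current density}, Phys. Rev. A 89 (2014), 012515.
\bibitem{VR} G. Vignale and M. Rasolt, \emph{Current- and spin-density-functional theory for inhomogeneous electronic systems in strong magnetic fields}, Phys. Rev. B 37 (1988), 10685--10696.
\end{thebibliography}

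\end{document}
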